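\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\title{Fujita's Very Ampleness Conjecture for Smooth Weighted Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $K_X+mL$ is very ample whenever $X$ is a smooth well formed weighted complete intersection of dimension $n$, the divisor $L$ is ample, and $m\ge n+2$. This settles Fujita's very ampleness conjecture for these varieties in every dimension and codimension. The corresponding bound holds for all complete intersections, however singular, that avoid the singular strata of the ambient space. We also obtain Fujita's freeness bound for arbitrary weighted complete intersections in any characteristic.
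\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $L$ be an ample divisor on it. Fujita conjectured that $K_X+mL$ is base point free for $m\ge n+1$ and very ample for $m\ge n+2$; see~\cite{Fujita} and~\cite[\S10.4]{Laz}.

Both statements hold for surfaces~\cite{Reider}. The first one is now known in all dimensions~\cite{OAI}, following the quadratic bound of~\cite{AS} and the linear bound of~\cite{Han}. The second one is open already for threefolds. It is known for some special classes, such as toric varieties~\cite{Payne}, while the general bounds that depend only on $n$ involve $2K_X$ in place of $K_X$, see~\cite{Demailly}.

Weighted complete intersections are a natural test case. They can have any dimension and arbitrarily positive canonical class, and many multiples of their ample generator can have no sections. So far the main question about their adjoint systems has been the existence of a single section. It was answered for Fano and Calabi--Yau varieties and for hypersurfaces in~\cite{PST}, for smooth weighted complete intersections in~\cite{Prz}, and for quasismooth ones in~\cite{Yu}. Freeness for Gorenstein quasismooth hypersurfaces was also obtained in~\cite{PST}. Here we show that the adjoint systems give embeddings in the range predicted by Fujita.

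\begin{theorem}\label{thm:main}
Let $X$ be a smooth well formed weighted complete intersection of dimension $n>0$, and let $L$ be an ample divisor on $X$. Then $K_X+mL$ is very ample for every $m\ge n+2$.
\end{theorem}

This follows from a statement that makes no assumption on singularities. For a point $p\in\PP(a_0,\ldots,a_N)$, let $g(p)$ be the greatest common divisor of the weights of its nonzero coordinates.

\begin{theorem}\label{thm:general}
Let $X\subset\PP(a_0,\ldots,a_N)$ be the subscheme defined by a regular sequence of forms of degrees $d_1,\ldots,d_k$. Suppose that $n=N-k>0$, and put $\iota_X=\sum d_j-\sum a_i$.
\begin{enumerate}
\item[(i)] Let $h>0$ be an integer divisible by $g(x)$ for all $x\in X$. If $m>\iota_X+nh$, then for every point $p\in X$ with $g(p)\mid m$ there is a form of degree $m$ that does not vanish at $p$.
\item[(ii)] If $g(x)=1$ for all $x\in X$, then $\cO_X(m)$ is very ample for every $m\ge\iota_X+n+2$.
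\end{enumerate}
\end{theorem}

\begin{remark}
Neither bound can be lowered, even for smooth varieties of general type. For odd $d\ge3$, a general hypersurface $X_{2d}\subset\PP(1^n,2,d)$ is smooth, and $\iota_X+n=d-2$. The forms of degree $d-2$ have a base point on it, and the forms of degree $d-1$ define a double cover. We make no claim about very ampleness at points with $g(p)>1$.
\end{remark}

Let us outline the argument. We cut down a log canonical center by repeatedly adding the divisor of a basis of a space of forms, with the largest coefficient for which all choices of bases stay log canonical. One inequality, Proposition~\ref{prop:test}, bounds the total degree. It implies the separation of points. On a torus orbit it also bounds the Frobenius number of the weights by an integral of degrees of subtori, which B\'ezout's theorem compares with $\iota_X$. The main difficulty is a tangent vector that is not tangent to the torus orbit of its point. Such a vector forces certain B\'ezout numbers to be at least $2$. When they exceed $2$, the comparison has enough room to produce the required form. When one of them equals $2$, the tangent vector is itself a complete intersection in a toric variety, and this case can be analyzed directly.

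Several ingredients are borrowed. Divisors of bases were introduced in~\cite{FO}, and their use for Fujita's conjecture is due to~\cite{OAI}, although we do not need the minimization performed there. Bases compatible with two filtrations come from~\cite{AZ}, smallest centers from~\cite{Zhuang}, and the passage to a nearby general point from~\cite{AS}. Frobenius numbers are covering radii of simplices~\cite{Kannan}, so Proposition~\ref{prop:torus}(i) is related to the estimate of covering radii by volumes of projections in~\cite{WX}. Products of weights and degrees are also compared in~\cite{PSnef}.

\medskip

In Section~2 we fix notation and prove three lemmas. Section~3 describes the cutting procedure, and Section~4 applies it to pairs of points and to tori. The theorems are proved in Section~5, and Section~6 gives some consequences.

\section{Preliminaries}

The ground field is $\C$, except in Corollary~\ref{cor:charp}. Put
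\[
S=\C[x_0,\ldots,x_N],\qquad \deg x_i=a_i,\qquad \PP=\operatorname{Proj}S.
\]
Let $\PP^\circ\subset\PP$ be the open set where $g=1$. It is smooth, and $\cO(1)$ is invertible on it. From now on, a weighted complete intersection is any subscheme $X\subset\PP$ of dimension $n>0$ given by a regular sequence $f_1,\ldots,f_k$ with $\deg f_j=d_j$. Subvarieties are closed and integral.

For a finitely generated graded algebra $R$ of Krull dimension $r+1$ with $R_0=\C$, set
\[
\deg R=\lim_{u\to1}(1-u)^{r+1}\sum_e\dim R_e\,u^e .
\]
The degree of a subvariety $W\subset\PP$ is the degree of its coordinate ring $R(W)$. We use the following standard properties, where $r=\dim W$.
\begin{itemize}
\item A point $p$ has degree $1/g(p)$. Adjoining a variable of weight $a$ divides the degree by $a$.
\item A form of degree $d$ that is nonzero on $W$ cuts out a cycle of degree $d\deg W$.
\item If $W$ meets $\PP^\circ$, then $\dim R(W)_e\sim\deg W\cdot e^r/r!$ as $e\to\infty$.
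\item If $g(x)\mid h$ for all $x\in W$, then $\cO_W(h)$ is an ample invertible sheaf. Its top self-intersection is $g(x)h^r\deg W$ for general $x\in W$. Hence
\begin{equation}\label{eq:int}
g(p)\,h^r\deg W\ge1\qquad\text{for all }p\in W.
\end{equation}
\end{itemize}

Let $X$ and $h$ be as in Theorem~\ref{thm:general}(i), and fix a real number $\gamma\ge1$. For a subvariety $C$ meeting $X$, list the degrees of those $f_j$ that are nonzero on $C$, followed by the $n$ numbers $\gamma h,h,\ldots,h$. This list has at least $\dim C$ entries. Let $\pi(C)$ be the product of its $\dim C$ largest entries.

\begin{lemma}\label{lem:bezout}
\textup{(i)} If $p\in C\cap X$, then $g(p)\,\pi(C)\deg C\ge1$.

Suppose in addition that $h=1$ and $\gamma\ge2$.

\textup{(ii)} If $\dim(C\cap X)>0$, then $\pi(C)\deg C\ge\gamma$.

\textup{(iii)} If $C\cap X$ contains a scheme $Z$ of length two supported at a point $p$, then $\pi(C)\deg C\ge2$.
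\end{lemma}

\begin{proof}
We use induction on $\dim C$, and prove the inequality in (iii) also when $C$ is singular at a point $p\in C\cap X$. For $C\subset X$ everything follows from~\eqref{eq:int}. Otherwise some $f_j$ cuts out a cycle $\sum m_iC_i$ on $C$. We have $\pi(C)\ge d_j\pi(C_i)$, and so
\[
\pi(C)\deg C\ge\sum m_i\,\pi(C_i)\deg C_i ,
\]
where the sum runs over the components meeting $X$. This gives (i) and (ii). It also gives (iii), unless the cycle has multiplicity one at $p$. In that case $C$ is smooth at $p$, and the unique component through $p$ coincides near $p$ with the scheme $C\cap\{f_j=0\}$. This component contains $Z$, and induction applies again.
\end{proof}

Below, a \emph{divisor} is a sum $\Delta=\sum c_i\dv F_i$, where the $F_i$ are forms and $c_i\in\Q_{\ge0}$. Its degree is $\sum c_i\deg F_i$. Singularities of divisors are considered on $\PP^\circ$, and lc means log canonical. All valuations are divisorial, their centers are taken to be closed, and $A(v)$ denotes the log discrepancy.

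\begin{lemma}\label{lem:nadel}
Let $\Delta$ be lc at $p\in\PP^\circ$, with $\{p\}$ as an lc center, and let $\deg\Delta<m+\sum a_i$. Then some form of degree $m$ is nonzero at $p$. If $v(\Delta)\ge A(v)$ for a valuation $v$ whose center contains $q\in\PP^\circ$ but not $p$, then this form can be chosen to vanish at $q$.
\end{lemma}

\begin{proof}
Take a general form $F$ of large degree that vanishes at $p$, and also on the center of $v$ if $v$ is given. Replace $\Delta$ by $(1-c')\Delta+c\dv F$ with $0<c'\ll c\ll1$. The degree condition is preserved. Now $p$ is an isolated point of the non-klt locus, and $q$ still lies in that locus.

Let $\mathcal J_m\subset\cO_\PP(m)$ be the sheaf of sections lying in the multiplier ideal of $\Delta$ on $\C^{N+1}\setminus\{0\}$. Consider the cover $\varphi\colon\PP^N\to\PP$ given by $x_i=y_i^{a_i}$. By the change of variables in the integrals defining multiplier ideals, the map $s\mapsto\varphi^*s\cdot\prod y_i^{a_i-1}$ identifies $\mathcal J_m$ with an eigensheaf of
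\[
\varphi_*\Bigl(\mathcal J(\varphi^*\Delta)\otimes\cO_{\PP^N}\bigl(m+\textstyle\sum a_i-N-1\bigr)\Bigr).
\]
Nadel vanishing~\cite[Theorem~9.4.8]{Laz} gives $H^1(\PP,\mathcal J_m)=0$. So $S_m$ maps onto the global sections of $\cO_\PP(m)/\mathcal J_m$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:lifts}
Let $y\in U$ be a smooth germ, and let $W\ni y$ be an lc center of an lc pair $(U,\Delta)$ with $\Delta\ge0$. Let $F_i$ and $F_i'$ be functions with $F_i|_W=F_i'|_W\ne0$, and let $c\in\Q_{\ge0}$. If $\Delta+c\sum\dv F_i$ is lc at $y$, then so is $\Delta+c\sum\dv F_i'$.
\end{lemma}

\begin{proof}
Let $E$ be an lc place with center $W$. By~\cite[Corollary~1.4.3]{BCHM}, there is a projective birational morphism $U'\to U$ extracting only $E$; we take $U'=U$ if $E$ lies on $U$. Since $U$ is smooth, the exceptional locus has pure codimension one, so $E$ contains the fiber over $y$. The pullbacks of $F_i$ and $F_i'$ have the same nonzero restriction to $E$. Hence the crepant pullbacks of the two pairs induce the same different on the normalization of $E$. By inversion of adjunction~\cite{Kawakita}, one of them is lc near $E$ if and only if the other is.
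\end{proof}

\section{Bases and log canonical centers}

A \emph{system} $\Sigma$ is a finite sequence of pairs $(V_b,\lambda_b)$, where $V_b\subset S_{e_b}$ is a nonzero vector space and $\lambda_b\in\Q_{>0}$. A \emph{member} of $\Sigma$ is a divisor
\[
\Delta=\sum_b\lambda_b\sum_{F\in\mathcal B_b}\dv F,\qquad\text{where $\mathcal B_b$ is a basis of }V_b.
\]
For a valuation $v$, let $v(\Sigma)$ be the maximum of $v(\Delta)$ over all members. It is attained whenever the bases are compatible with the filtrations defined by $v$. We use repeatedly that any two filtrations of a finite-dimensional space have a common compatible basis~\cite{AZ}.

We call $\Sigma$ \emph{lc at} $y\in\PP^\circ$ if all its members are lc at $y$. Equivalently, $v(\Sigma)\le A(v)$ whenever the center of $v$ contains $y$. The valuations for which equality holds are called \emph{critical}. Their centers, together with $\PP$ itself, are the \emph{centers of $\Sigma$ through $y$}.

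\begin{lemma}\label{lem:step}
Let $\Sigma$ be lc at $y$.

\textup{(i)} There is a center $W$ of $\Sigma$ through $y$ that is contained in all the others.

\textup{(ii)} Let $V\subset S_e$ be a space that injects into $R(W)$ and contains a nonzero form vanishing at $y$. Then there is a largest $\lambda$ such that $(\Sigma,(V,\lambda))$ is lc at $y$. It is positive and rational. The new system has a critical valuation whose center contains $y$ and lies in $\dv F$ for some nonzero $F\in V$. In particular, its smallest center through $y$ is strictly contained in $W$.
\end{lemma}

\begin{proof}
Any two critical valuations are lc places of one member. Every component through $y$ of the intersection of their centers is an lc center of this member~\cite[Proposition~1.5]{Kawamata}. An lc place of a member is critical, so (i) follows.

For a member of $\Sigma$ and a basis of $V$, consider the lc threshold at $y$ of the divisor of this basis with respect to this member. These data are parametrized by a variety. Stratifying it so that log resolutions exist in families, we see that the threshold takes finitely many values. The least one is finite and rational, and it is the required $\lambda$. A valuation computing it is critical and is positive on an element of $V$. Its center does not contain $W$, so $\lambda\ne0$. The old critical valuations remain critical, which gives the last assertion.
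\end{proof}

We refer to $\lambda$ as the \emph{threshold} at $y$. Start with the empty system and apply Lemma~\ref{lem:step} repeatedly at a point $p$. We obtain systems $\Sigma_b=(V_i,\lambda_i)_{i<b}$ with smallest centers
\begin{equation}\label{eq:chain}
\PP=W_0\supsetneq W_1\supsetneq\cdots\supsetneq W_l=\{p\}.
\end{equation}
The space $V_b$ is chosen after $W_b$ is known. We call it \emph{full} if it maps isomorphically onto $R(W_b)_{e_b}$. Put
\[
r_b=\dim W_b,\qquad \nu_b=\dim V_b,\qquad \tau_b=\frac{\lambda_be_b\nu_b}{r_b+1}.
\]
Thus $V_b$ contributes $(r_b+1)\tau_b$ to the degree of a member.

\begin{proposition}\label{prop:test}
Fix $\eps>0$. Suppose that for all $b\ge b_0$ the space $V_b$ is full, and $e_b$ is large enough in terms of $W_b$ and $\eps$. Then for all positive real numbers $s_1,\ldots,s_N$ one has
\begin{equation}\label{eq:test}
\sum_{b=b_0}^{l-1}r_b\tau_b\,\bigl(s_1\cdots s_{r_b}\deg W_b\bigr)^{1/r_b}\le(1+\eps)\bigl(s_1+\cdots+s_{r_{b_0}}\bigr).
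\end{equation}
\end{proposition}

\begin{proof}
We may assume that $b_0<l$ and that the $s_i$ are rational. Let $\rho_b(s)$ be the least possible sum of the numbers $\sum s_i\alpha_i$ over $\nu_b$ distinct vectors $\alpha\in\Z_{\ge0}^{r_b}$. We first show that
\begin{equation}\label{eq:rho}
\sum_{b\ge b_0}\lambda_b\rho_b(s)\le s_1+\cdots+s_{r_{b_0}}.
\end{equation}

Choose an affine neighborhood $U\subset\PP^\circ$ of $p$ on which $\cO(1)$ is trivial, so that forms become functions. Choose $u_1,\ldots,u_N\in\cO(U)$ such that $u_1,\ldots,u_{r_b}$ are algebraically independent on $W_b$ for every $b$. Take an integer $M>0$ with all $M/s_i$ integral. For $y\in U$ put
\[
\fb_b(y)=\bigl((u_i-u_i(y))^{M/s_i}\ :\ i\le r_b\bigr),\qquad \mu_b=\lambda_b\rho_b(s)/M.
\]
Let $U_b$ be the set of points $y\in U$ such that
\begin{equation}\label{eq:Ub}
w(\Sigma_b)+\sum_{i=b}^{l-1}\mu_i\,w(\fb_i(y))\le A(w)
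\end{equation}
for all valuations $w$ whose center contains $y$.

\emph{The set $U_b$ is open.} The maximum of $\sum w(F)$ over the bases of $V_i$ equals the maximum, over the complete flags in $V_i$, of the value of $w$ on the product of the base ideals of the subspaces in the flag. So $y\notin U_b$ means that for some choice of flags a certain product of ideals, with fixed rational exponents, is not lc at $y$. This is a closed condition on $y$ and the flags, by semicontinuity of lc thresholds~\cite[\S9.5.D]{Laz}. Flag varieties are proper, so $U_b$ is open.

\emph{The set $U_b$ meets $W_b$ for $b_0\le b\le l$.} We have $p\in U_l$. Suppose that $U_{b+1}$ meets $W_{b+1}$. Then it contains a general point $y\in W_b$. At this point $W_b$ is smooth, and the functions $u_i-u_i(y)$ with $i\le r_b$ are local coordinates on it. Give them the weights $s_i$. Choose a basis $F_1,\ldots,F_{\nu_b}$ of $V_b$ whose restrictions to $W_b$ have distinct lowest monomials, for a monomial order refining the weight. The weighted orders $o_j$ of these restrictions satisfy $\sum o_j\ge\rho_b(s)$. There are germs $F_j'\in\cO_{U,y}$ with $F_j'|_{W_b}=F_j|_{W_b}$ that lie in the ideal generated by the monomials of weight at least $o_j$ in these $r_b$ functions. For any $w$ whose center contains $y$, we then have
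\begin{equation}\label{eq:lifted}
\lambda_b\sum_j w(F_j')\ge\mu_b\,w(\fb_b(y)).
\end{equation}
Fix such a $w$. Take a member $\Delta$ of $\Sigma_b$ that is compatible with $w$ and, if $b>0$, with a critical valuation centered on $W_b$. Since $y\in U_{b+1}$, the divisor $\Delta+\lambda_b\sum\dv F_j$ together with $\prod_{i>b}\fb_i(y)^{\mu_i}$ is lc at $y$. By Bertini's theorem on a log resolution, it stays lc if each $\fb_i(y)^{\mu_i}$ is replaced by many general elements of $\fb_i(y)$ with small coefficients adding up to $\mu_i$. By Lemma~\ref{lem:lifts}, it stays lc if we further replace $F_j$ by $F_j'$; for $b=0$ there is nothing to replace. Evaluating $w$ on the resulting divisor and using~\eqref{eq:lifted}, we get~\eqref{eq:Ub}. Hence $y\in U_b$.

We now apply~\eqref{eq:Ub} with $b=b_0$ at a general point $y\in W_{b_0}$. If $b_0=0$, the monomial valuation with weights $s_i$ in the coordinates $u_i-u_i(y)$ gives~\eqref{eq:rho}. If $b_0>0$, take a member $\Delta$ of $\Sigma_{b_0}$ with an lc place $E$ centered on $W_{b_0}$, and realize $E$ on a log resolution. Let $y$ be the image of a general point of $E$. At that point, an equation of $E$ and the functions $u_i-u_i(y)$ with $i\le r_{b_0}$ are part of a coordinate system. Let $w$ be the monomial valuation with weights $1,s_1,\ldots,s_{r_{b_0}}$ in them. Then $A(w)-w(\Delta)=s_1+\cdots+s_{r_{b_0}}$, and $w(\fb_i(y))=M$ for $b_0\le i<l$. This again gives~\eqref{eq:rho}.

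It remains to estimate $\rho_b$. Attach the cube $\alpha+[0,1]^{r_b}$ to each vector $\alpha$. Among the subsets of the positive orthant of volume $\nu_b$, the integral of $\sum s_i\alpha_i$ is least on a sublevel set of this function. Therefore
\[
\rho_b(s)\ge\frac{r_b}{r_b+1}\,\nu_b\bigl(r_b!\,\nu_b\,s_1\cdots s_{r_b}\bigr)^{1/r_b}-\frac{\nu_b}{2}\,(s_1+\cdots+s_{r_b}).
\]
Taking all $s_i=1$ in~\eqref{eq:rho}, we see that $\sum_{b\ge b_0}\lambda_b\nu_b$ is as small as we please when the $\nu_b$ are large. Since $r_b!\,\nu_b\sim e_b^{r_b}\deg W_b$, inequality~\eqref{eq:test} follows for all $s$ at once.
\end{proof}

\section{Pairs of points and subtori}

\begin{proposition}\label{prop:two}
Let $X\subset\PP^\circ$ be a weighted complete intersection, and let $m\ge\iota_X+n+2$. For any two distinct points $p,q\in X$, some form of degree $m$ vanishes at exactly one of them.
\end{proposition}

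\begin{proof}
We choose the spaces by the following rule. If $W_b\not\subset X$, then $V_b$ is spanned by one of the $f_j$ that is nonzero on $W_b$. If $W_b\subset X$, then $V_b$ is full and of large degree.

At first we work at both points. Suppose that $\Sigma_b$ is lc at $p$ and at $q$, with the same smallest center. Add $V_b$ with the smaller of the two thresholds, and let $W^p$ and $W^q$ be the new smallest centers. If $W^p=W^q$, then the center of the valuation from Lemma~\ref{lem:step}(ii) contains both points. So the thresholds are equal, and we continue. Dimensions drop, so eventually $W^p\ne W^q$. By minimality, we cannot then have both $q\in W^p$ and $p\in W^q$. Say $p\notin W^q$, and let $v'$ be a critical valuation with center $W^q$. Raise the last coefficient to the threshold at $p$, and continue at $p$ alone. We obtain a chain~\eqref{eq:chain} with $v'(\Sigma_l)\ge A(v')$.

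Let $b_0$ be the first index with $W_{b_0}\subset X$. For $b<b_0$ we have $\lambda_b\le1$, and the equation spanning $V_b$ vanishes on $W_{b+1}$. So no equation is used twice, and these steps contribute at most $\sum d_j$ to the degree. For $b\ge b_0$ we have $\deg W_b\ge1$ by~\eqref{eq:int}. Apply Proposition~\ref{prop:test} with $s=(2.9,1,\ldots,1)$ and small $\eps$. Since $(1+1/r)^r<2.9$ for all $r\ge1$, we get
\[
\sum_{b\ge b_0}(r_b+1)\tau_b\le(1+\eps)(n+1.9)<n+2 .
\]
Thus the members of $\Sigma_l$ have degree less than $m+\sum a_i$. Choose one that is compatible with $v'$ and with a critical valuation centered at $p$, and apply Lemma~\ref{lem:nadel}.
\end{proof}

Now suppose that the weights have greatest common divisor $1$. Let $T\subset\PP^\circ$ be the open torus, with unit $p=(1:\cdots:1)$. By a \emph{toric subvariety} we mean the closure of a subtorus of $T$. For such a subvariety $Y$ and $t>0$, put
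\[
H_t(Y)=-\log\bigl(t^{\dim Y}\deg Y\bigr).
\]
We write $\log^+=\max(\log,0)$, and we often use the identity
\begin{equation}\label{eq:logint}
\int_0^\infty\log^+(c/t)\,dt=c .
\end{equation}

\begin{proposition}\label{prop:torus}
For every $\eps>0$ there is a nonincreasing family $(Y_t)_{t>0}$ of toric subvarieties, equal to $\{p\}$ for large $t$, such that the number $\Theta=\int_0^\infty H_t(Y_t)\,dt$ has the following properties.

\textup{(i)} If $m+\sum a_i>(1+\eps)\Theta$, then $S_m\ne0$.

\textup{(ii)} Let $G\subset T$ be a nontrivial subtorus, and let $\tau=\sup\{t:G\subset Y_t\}$. If $m+\sum a_i>(1+\eps)(\Theta+\tau)$, then the ratio of some two monomials of degree $m$ is nonconstant on $G$.
\end{proposition}

\begin{proof}
The case $N=0$ is trivial. Otherwise fix a small $\eps'>0$ and build a chain~\eqref{eq:chain} from full spaces of the form
\[
V_b=\bigoplus_{j=0}^{\ell}x_0^{\ell-j}Q_j,\qquad e_b=a_0\ell,\qquad \ell\gg0.
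\]
Here $Q_j$ is spanned by monomials that give a basis of $R(W_b)_{a_0j}/x_0R(W_b)_{a_0(j-1)}$. The systems $\Sigma_b$ are $T$-invariant. For $y\in W_b\cap T$, the smallest center through $y$ is therefore $yW_b$, and so $yW_b=W_b$. Hence $W_b$ is toric. Put $t_b=\tau_0+\cdots+\tau_b$ and $t_{-1}=0$. Set $Y_t=W_b$ for $t_{b-1}<t\le t_b$, and $Y_t=\{p\}$ for $t>t_{l-1}$.

Let $D=\sum r_b\tau_b$, and put $s_i=t_b$ for $r_{b+1}<i\le r_b$. Then $\sum s_i=D$. Proposition~\ref{prop:test} with $b_0=0$ and the inequality $x\ge1+\log x$ give
\[
\sum_b\tau_b\log\bigl(s_1\cdots s_{r_b}\deg W_b\bigr)\le\eps'D .
\]
For $t_{b-1}<t<t_b$, the logarithm on the left equals $\sum_i\log^+(s_i/t)-H_t(Y_t)$. The latter expression vanishes for $t>t_{l-1}$. By~\eqref{eq:logint}, the left-hand side is $D-\Theta$. Thus $(1-\eps')D\le\Theta$.

Let $v$ be a critical valuation of $\Sigma_l$ centered at $p$. Choose bases compatible with $v$ and with the filtrations of $V_b$ by the partial sums $\bigoplus_{j\le j_0}x_0^{\ell-j}Q_j$. Divide each basis element by the corresponding power $x_0^{\ell-j_0}$. This does not change the member on $T$, and it lowers the total degree of the basis of $V_b$ to
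\[
e_b\nu_b-a_0\sum_{j<\ell}\dim R(W_b)_{a_0j}\ \sim\ \frac{r_b}{r_b+1}\,e_b\nu_b .
\]
So $V_b$ now contributes at most $(1+\eps')r_b\tau_b$ to the degree. Lemma~\ref{lem:nadel} gives (i) once $\eps'$ is small enough.

For (ii), let $c$ be the last index with $G\subset W_c$, so that $\tau=t_c$. Pick $q\in G\setminus W_{c+1}$. Translating by $q$ a critical valuation of $\Sigma_{c+1}$ centered on $W_{c+1}$, we obtain a valuation $v'$ with $v'(\Sigma_{c+1})=A(v')$. Its center contains $q$ but not $p$. For $b\le c$ choose bases compatible with $v$ and $v'$, and for $b>c$ proceed as before. The resulting divisor has degree at most $(1+\eps')D+\tau$. By Lemma~\ref{lem:nadel}, some form of degree $m$ vanishes at $q$ but not at $p$, which proves (ii).
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

Fix $p\in X$, and let $I$ be the set of indices of its nonzero coordinates. After rescaling, these coordinates equal $1$. Let $\PP_I\subset\PP$ be the corresponding coordinate subspace, and let $\Gamma$ be the semigroup generated by $0$ and the weights $a_i$ with $i\in I$. A form of degree $e$ that is nonzero at $p$ exists if and only if $e\in\Gamma$. Put $a_I=\sum_{i\in I}a_i$.

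For a toric subvariety $Y\subset\PP_I$, set $H_t(Y)=-\log(g(p)\,t^{\dim Y}\deg Y)$. Dividing the weights and $t$ by $g(p)$, we see that with this definition Proposition~\ref{prop:torus}(i) holds on $\PP_I$ for all $m$ divisible by $g(p)$.

Let $B_t=\{i\notin I:a_i>t\}$, and let $C_t(Y)\subset\PP$ be the cone with coordinate ring $R(Y)[x_i:i\in B_t]$. With $h$ and $\gamma$ as in Lemma~\ref{lem:bezout}, define
\begin{align*}
\psi(t)&=\sum_j\log^+\frac{d_j}t+\log^+\frac{\gamma h}t+(n-1)\log^+\frac ht,\\
E_t(Y)&=\psi(t)-H_t(Y)-\sum_{i\notin I}\log^+\frac{a_i}t .
\end{align*}
Writing $C=C_t(Y)$ and using Lemma~\ref{lem:bezout}(i), we have
\begin{equation}\label{eq:E}
E_t(Y)=\psi(t)+\log\bigl(g(p)\,t^{\dim C}\deg C\bigr)\ge\log\bigl(g(p)\,\pi(C)\deg C\bigr)\ge0 .
\end{equation}
For a family $(Y_t)$ given by Proposition~\ref{prop:torus} on $\PP_I$, identity~\eqref{eq:logint} yields
\begin{equation}\label{eq:budget}
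\Theta+\int_0^\infty E_t(Y_t)\,dt=\iota_X+(n-1+\gamma)h+a_I .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Take $\gamma=1$. By~\eqref{eq:E} and~\eqref{eq:budget}, we have $\Theta\le\iota_X+nh+a_I<m+a_I$. Proposition~\ref{prop:torus}(i) with small $\eps$ gives $m\in\Gamma$.
\end{proof}

For the rest of this section, let $X\subset\PP^\circ$ and $m\ge\iota_X+n+2$, and put
\[
h=1,\qquad\gamma=2.9 .
\]
By Theorem~\ref{thm:general}(i) and Proposition~\ref{prop:two}, the forms of degree $m$ define an injective morphism on $X$. It remains to deal with tangent vectors. If some $f_j$ has a linear term, we eliminate the corresponding variable. This changes neither the graded coordinate ring of $X$ nor $\iota_X$. So we assume that no $f_j$ has a linear term.

Let $Z\subset X$ be a scheme of length two supported at $p$. Represent it by a tangent vector $\xi=(\xi_0,\ldots,\xi_N)$ to the affine cone, and put $B=\{i\notin I:\xi_i\ne0\}$. We say that a degree $e$ \emph{separates} $Z$ if some form of degree $e$ vanishes at $p$ and has nonzero derivative along $\xi$. We must show that $m$ separates $Z$.

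\begin{lemma}\label{lem:deform}
Suppose that one of the following conditions holds:

\textup{(a)} $B=\varnothing$;

\textup{(b)} $B$ consists of one index, the corresponding variable $z$ has weight $a$ with $2a\in\Gamma$, and every degree $d_j\ge a$ lies in $\Gamma$.

Then $m$ separates $Z$.
\end{lemma}

\begin{proof}
For a monomial $x^\alpha$ in the variables indexed by $I$, put $\xi(x^\alpha)=\sum\alpha_i\xi_i$. We define two points $p_\eta$ and $q_\eta$ of $\C^{N+1}$ that depend on a small parameter $\eta$. For $i\in I$ their coordinates are $1$ and $\exp(\eta\xi_i)$, respectively. In case (a), all other coordinates are zero. In case (b), scale $\xi$ so that its $z$-component is $1$, and fix a monomial $x^\beta$ of degree $2a$ in the variables indexed by $I$. Give $p_\eta$ and $q_\eta$ the $z$-coordinates
\[
-\frac\eta2\qquad\text{and}\qquad\frac\eta2\exp\Bigl(\frac{\eta\,\xi(x^\beta)}2\Bigr),
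\]
and let the remaining coordinates be zero. The linear maps
\[
S_e\to\C^2,\qquad F\mapsto\Bigl(F(p_\eta),\ \frac{F(q_\eta)-F(p_\eta)}\eta\Bigr)
\]
extend holomorphically to $\eta=0$, where they give the value of $F$ at $p$ and its derivative along $\xi$.

We claim that their rank is constant near $\eta=0$ for $e=m$ and for $e=d_j$. Recall that $m\in\Gamma$. If $e\notin\Gamma$, then we are in case (a) or $e<a$, and the maps are zero. Let $e\in\Gamma$. We may assume that the rank at $\eta=0$ is one. Then $\xi(x^\alpha)$ takes a single value $w$ on the monomials $x^\alpha$ of degree $e$, and in case (b) also $e-a\notin\Gamma$. Since $2a\in\Gamma$, every monomial $x^\alpha z^i$ of degree $e$ has even $i$. Comparing it with $x^\alpha(x^\beta)^{i/2}$, we find that $F(q_\eta)=\exp(\eta w)F(p_\eta)$ for all $F\in S_e$. So the rank is one for all small $\eta$, as claimed.

The kernels of these maps therefore form vector bundles near $\eta=0$. Hence each $f_j$ deforms to a form vanishing at $p_\eta$ and $q_\eta$. For small $\eta\ne0$, the deformed equations define a weighted complete intersection in $\PP^\circ$, on which $p_\eta$ and $q_\eta$ give distinct points. By Theorem~\ref{thm:general}(i) and Proposition~\ref{prop:two}, the rank for $e=m$ equals two at such $\eta$. So it equals two at $\eta=0$.
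\end{proof}

The next lemma describes the case when $Z$ is a complete intersection in one of our cones.

\begin{lemma}\label{lem:ci}
Let $C=C_t(Y)$ contain $Z$, with $B_t\ne\varnothing$. Suppose that exactly $\dim C$ equations have degree greater than $t$, that they cut out a finite subset of $C$, and that $\deg C\cdot\prod_{d_j>t}d_j\le2$. Then $B_t$ consists of one index. If $a$ is the corresponding weight, then $2a$ is one of the $d_j$. If moreover $2a\in\Gamma$, then every $d_j>t$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\widetilde R(Y)$ be the normalization of the semigroup ring $R(Y)$, and put $R=\widetilde R(Y)[x_i:i\in B_t]$. This ring is Cohen--Macaulay~\cite{Hochster}. Let $J\subset R$ be the ideal generated by the equations of degree greater than $t$. These equations form a regular sequence, so $R/J$ is Cohen--Macaulay of dimension one and of degree at most $2$. The normalization is an isomorphism near $p$. Hence $R/J$ maps onto the quotient of $R$ by the ideal of $Z$, and this quotient has degree $2$. The kernel has finite length, so it is zero. Thus $J$ is the ideal of $Z$. In particular, $x_ix_{i'}\in J$ for all $i,i'\in B_t$.

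Reduce modulo the elements of positive degree in $\widetilde R(Y)$. Since the equations have no linear terms, the image of $J$ is exactly the square of the ideal $(x_i:i\in B_t)$. So the monomials $x_ix_{i'}$ are part of a minimal homogeneous generating set of $J$. Every such set is a regular sequence. Since $x_i^2$ and $x_ix_{i'}$ have a common factor, $B_t$ has only one element. Let $z$ be the corresponding variable. Then $z^2$ is a minimal generator of $J$, so $2a$ is one of the $d_j$.

Finally, suppose that $2a\in\Gamma$, and that some $d_j>t$ is not in $\Gamma$. Every monomial of degree $d_j$ in $z$ and the variables indexed by $I$ has odd exponent of $z$. So $z$ divides $f_j$ in $R$. The minimal generators $f_j$ and $z^2$ have different degrees, and hence belong to a common minimal generating set. This is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
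Assume that $m$ does not separate $Z$. By Lemma~\ref{lem:deform}(a), we have $B\ne\varnothing$. Let $\kappa$ be the least degree that separates $Z$. Multiplying by monomials that are nonzero at $p$, we see that
\begin{equation}\label{eq:gaps}
m-\kappa\notin\Gamma,\qquad\text{and}\qquad a_i\ge\kappa,\quad m-a_i\notin\Gamma\quad\text{for }i\in B.
\end{equation}
Let $G$ be the smallest subtorus of the torus of $\PP_I$ that is tangent to $(\xi_i)_{i\in I}$. If a degree $e$ does not separate $Z$, then the ratio of any two monomials of degree $e$ on $\PP_I$ is constant on $G$. This applies to $e=m$ and to every $e<\kappa$.

Choose $\eps>0$ with $(1+\eps)(m+a_I-0.1)<m+a_I$, and take a family $(Y_t)$ as in Proposition~\ref{prop:torus}. Put
\[
\mathcal E=\int_0^\infty E_t(Y_t)\,dt,\qquad \tau=\sup\{t:G\subset Y_t\},\qquad t_*=\min(\kappa,\tau),
\]
where $\tau=\infty$ if $G$ is trivial. By~\eqref{eq:budget},
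\[
\Theta+\mathcal E\le m+a_I-0.1 .
\]
If $\mathcal E\ge\kappa$, then Proposition~\ref{prop:torus}(i) gives $m-\kappa\in\Gamma$, contrary to~\eqref{eq:gaps}. If $\mathcal E\ge\tau$, then Proposition~\ref{prop:torus}(ii) gives two monomials of degree $m$ whose ratio is nonconstant on $G$, which is also impossible. So to reach a contradiction it suffices to prove that
\begin{equation}\label{eq:goal}
\mathcal E\ge t_* .
\end{equation}

For $0<t<t_*$, let $E(t)$ be the minimum of $E_t(Y)$ over the toric subvarieties $Y\subset\PP_I$ containing $G$. It is attained, because the degrees of subvarieties form a discrete set. Only a subvariety of least degree in each dimension matters, so $E$ is continuous and piecewise linear in $\log t$. For such $t$ and $Y$ we have $B\subset B_t$ by~\eqref{eq:gaps}, and therefore $Z\subset C_t(Y)$. By~\eqref{eq:E} and Lemma~\ref{lem:bezout}(iii),
\begin{equation}\label{eq:log2}
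E_t(Y_t)\ge E(t)\ge\log2\qquad\text{for }0<t<t_* .
\end{equation}

Call $t\in(0,t_*)$ \emph{general} if it differs from $1$, from $\gamma$, and from all weights and degrees, and if the minimizing subvarieties have constant dimension near $t$. This excludes finitely many values. Fix a general $t$ and a minimizing $Y$, and put $C=C_t(Y)$.

We claim that every $f_j$ with $d_j<t$ vanishes on $C$. Such an equation contains no variable indexed by $B_t$. Suppose that two monomials of degree $d_j$ on $\PP_I$ differ on $Y$. They agree on $G$, since $d_j<\kappa$. So their difference cuts out on $Y$ a cycle that has a toric component $Y'\supset G$. We have $\deg Y'\le d_j\deg Y<t\deg Y$, and hence $E_t(Y')<E_t(Y)$. This contradicts the choice of $Y$. Thus all these monomials agree on $Y$, and $f_j(p)=0$ implies the claim.

Let $k(t)$ be the number of degrees $d_j>t$. By~\eqref{eq:E},
\begin{equation}\label{eq:slope}
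\frac{dE}{d\log t}\le\dim C-k(t).
\end{equation}
Suppose that $E(t)<\log\gamma$. Then $C\cap X$ is finite by Lemma~\ref{lem:bezout}(ii). It is nonempty and is cut out on $C$ by $k(t)$ equations, so $k(t)\ge\dim C$. We distinguish two cases.

\emph{Case 1: $k(t)>\dim C$ for every general $t$ with $E(t)<\log\gamma$.} By~\eqref{eq:slope}, once $E$ is below $\log\gamma$ it decreases with slope at most $-1$ all the way to $t_*$. Together with~\eqref{eq:log2}, this gives
\[
E(t)\ge\min\Bigl\{\log\gamma,\ \log\frac{2t_*}t\Bigr\}\qquad\text{for }0<t<t_* .
\]
Integrating, and using $E_t(Y_t)\ge0$ for $t\ge t_*$, we obtain
\[
\mathcal E\ge\Bigl(1+\log2-\frac2\gamma\Bigr)t_*>t_* ,
\]
because $2/2.9<0.69<\log2$. So~\eqref{eq:goal} holds.

\emph{Case 2: $k(t)=\dim C$ for some general $t$ with $E(t)<\log\gamma$.} The number $\deg C\cdot\prod_{d_j>t}d_j$ is the degree of a zero-cycle supported in $\PP^\circ$, so it is an integer. By~\eqref{eq:E}, it is at most $\exp E(t)<3$. Thus Lemma~\ref{lem:ci} applies. It shows that $B=B_t$ consists of a single index, of weight $a\ge\kappa>t$, and that some equation has degree $2a$. If $2a\in\Gamma$, then Lemmas~\ref{lem:ci} and~\ref{lem:deform}(b) show that $m$ separates $Z$, contrary to our assumption.

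Hence $2a\notin\Gamma$, and the equation of degree $2a$ vanishes on $\PP_I$. Its degree does not occur in the list that defines $\pi(Y_u)$. So Lemma~\ref{lem:bezout}(i) gives
\[
H_u(Y_u)\le\psi(u)-\log^+\frac{2a}u\qquad\text{for all }u>0 .
\]
The only weight $a_i$ with $i\notin I$ that exceeds $t$ is $a$. For $u\ge t$ it follows that
\[
E_u(Y_u)\ge\log^+\frac{2a}u-\log^+\frac au .
\]
For $u<t$ the right-hand side equals $\log2$, so the same inequality holds by~\eqref{eq:log2}. Integrating, we get $\mathcal E\ge a\ge t_*$. Thus~\eqref{eq:goal} holds in this case too, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ use the Riemann--Roch theorem, and for $n=2$ use~\cite{Reider}. Let $n\ge3$. We have $X\subset\PP^\circ$ by~\cite[Proposition~3.7.1]{PSbook}, and $\omega_X\simeq\cO_X(\iota_X)$ by~\cite[Theorem~5.3.2]{PSbook}. The Picard group of $X$ is generated by $\cO_X(1)$, see~\cite[Proposition~2.3]{PST}. So $K_X+mL$ corresponds to $\cO_X(\iota_X+m\ell)$ for some $\ell\ge1$, and Theorem~\ref{thm:general}(ii) applies.
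\end{proof}

\section{Consequences of Theorems 1.1 and 1.2}

We first spell out what the theorems give for each sign of the canonical class.

\begin{corollary}
Let $X$ be a smooth well formed weighted complete intersection of dimension $n>0$.
\begin{enumerate}
\item[(i)] If $X$ is Fano, then $\cO_X(m)$ is very ample for $m\ge n+2-|\iota_X|$.
\item[(ii)] If $X$ is Calabi--Yau, then $mL$ is very ample for every ample $L$ and every $m\ge n+2$.
\item[(iii)] If $X$ is of general type, then $mK_X$ is very ample for $m\ge1+(n+2)/\iota_X$.
\end{enumerate}
\end{corollary}

The next statement extends the freeness theorem of~\cite{PST} from hypersurfaces to arbitrary codimension. The varieties in it may be singular, so it is not covered by~\cite{OAI}.

\begin{corollary}
Let $X$ be a Gorenstein quasismooth weighted complete intersection of dimension $n\ge3$, and let $L$ be an ample Cartier divisor on $X$. Then $K_X+mL$ is base point free for every $m\ge n+1$.
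\end{corollary}

\begin{proof}
By~\cite[Lemmas~5.2 and~5.3]{Yu}, the variety $X$ has a presentation in which $\omega_X\simeq\cO_X(\iota_X)$, every invertible sheaf is a twist $\cO_X(h)$, and invertibility of $\cO_X(h)$ implies $g(x)\mid h$ for all $x\in X$. Apply Theorem~\ref{thm:general}(i) in degree $\iota_X+mh$, where $L$ corresponds to $\cO_X(h)$.
\end{proof}

\begin{corollary}\label{cor:charp}
Theorem~\ref{thm:general}(i) holds over every algebraically closed field.
\end{corollary}

\begin{proof}
The conclusion says that $m\in\Gamma$, which is a statement about integers. In characteristic zero it follows from the complex case, by embedding the field generated by the coefficients into $\C$. In positive characteristic, scale the nonzero coordinates of $p$ to $1$. Lift the $f_j$ to the ring of Witt vectors so that they still vanish at $p$. By properness, the generic fiber has dimension $n$ and misses the coordinate subspaces on which $g\nmid h$. So the case of characteristic zero applies to it.
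\end{proof}

\begin{remark}
For $X\subset\PP^\circ$, Theorem~\ref{thm:general}(i) says that the weights of the nonzero coordinates of any point of $X$ have Frobenius number at most $\iota_X+n$. The Hilbert series arguments of~\cite{Prz} and~\cite{Yu} concern the semigroup generated by all the weights.
\end{remark}

\end{document}
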